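\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{conj}{Conjecture}
\numberwithin{equation}{section}

\title{{\small Algebraic Geometry, Number Theory, Finite Fields}\\
Unirationality of del Pezzo surfaces of degree one in characteristic three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\large\textbf{Abstract}
\end{center}
Let $V$ be a del Pezzo surface of degree one over a perfect field $k$ of characteristic $3$, given by $y^2=x^3+a_2x^2+a_4x+a_6$ with binary forms $a_i$ of degree $i$. We prove that $V$ is $k$-unirational as soon as $a_2$ represents a non-zero square, whatever $a_4$ and $a_6$ are. In particular, over every finite field of characteristic $3$, all surfaces in the dense open set $\operatorname{disc}a_2\neq0$ are unirational. This answers the unirationality question in degree one for the general surface over these fields, with no restriction on the Picard rank or on the size of the field. Over an algebraically closed field of characteristic $3$, the same open condition implies the unirationality of every threefold fibred over $\mathbb{P}^1$ in del Pezzo surfaces of degree one.

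\section{Introduction}
\label{intro}
A del Pezzo surface over a field $k$ is a smooth projective geometrically integral surface $V$ with $-K_V$ ample. Its degree is $K_V^2$.
\begin{defi}
An integral variety $V$ over $k$ is $k$-unirational if $k(V)$ admits a $k$-embedding into a purely transcendental extension of $k$.
\end{defi}
An old question, going back to Segre and Manin (\cite{manin}, Section 29), asks whether a del Pezzo surface with a $k$-point is $k$-unirational. The answer is positive in degree at least $3$. Over finite fields it is also positive in degree $2$. A surface of degree one always has a $k$-point, namely the base point of $|-K_V|$, but the classical tangent constructions produce nothing from it. The positive results in degree one that we recall in Section \ref{prior} rely on additional structure over $k$, such as a conic bundle.

The main result of this paper, Theorem \ref{main}, shows that in characteristic $3$ it is enough to find a point on one conic. Write $V$ as
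\begin{equation}
\label{sextic}
y^2=x^3+a_2x^2+a_4x+a_6,
\end{equation}
where $a_i\in k[T_0,T_1]$ is a form of degree $i$. If $k$ is perfect and the conic $w^2=a_2(T_0,T_1)$ has a $k$-point with $w\neq0$, then $V$ is $k$-unirational. Over a finite field such a point exists whenever the conic is smooth. The theorem is stated, together with its consequences in higher dimension, in Section \ref{result} and proved in Sections \ref{curve} and \ref{dominance}.

The proof combines two facts. The first is that a point of order $3$ on an anticanonical curve gives rise to a rational curve on $V$. This construction is due to Salgado and van Luijk \cite{svl}. To sweep out $V$ one needs such a point to move along a rational curve, and in characteristic zero the points of order $3$ form in general a curve of large genus. The second fact is that in characteristic $3$ this curve is a purely inseparable cover of the conic $w^2=a_2$. It then remains to prove that the construction degenerates on no smooth surface with $a_2\neq0$. We show that everything is controlled by the derivative of one rational function, and that the vanishing of this derivative forces $V$ to be singular.

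We do not settle the question for all surfaces in characteristic $3$. The cases that remain are listed in Section \ref{open}.

\section{Del Pezzo varieties of degree one, Hasse forms}
\label{background}
From now on $k$ is a field of characteristic $3$. For a field $F$ of characteristic $3$ we write $F^{1/3}$ for the field of cube roots of its elements.

Every del Pezzo surface of degree one over $k$ is a sextic (\ref{sextic}) in the weighted projective space $\mathbb{P}(1,1,2,3)$ (\cite{kollarbook}, Theorem III.3.5). Our argument works equally well with more variables, so we allow them.
\begin{defi}
A del Pezzo variety of degree one and dimension $n\geq2$ is a smooth hypersurface (\ref{sextic}) in $\mathbb{P}(1^n,2,3)$, where $a_i\in k[T_0,\dots,T_{n-1}]$ is a form of degree $i$ and $x,y$ have weights $2,3$. We call $a_2$ its Hasse form.
\end{defi}
In characteristic $3$ a substitution $x\mapsto x+r$ does not change $a_2$. Hence the Hasse form is determined by $V$ up to a linear change of the $T_i$ and multiplication by a non-zero square. Its value at $(T_0,\dots,T_{n-1})$ is the Hasse invariant of the corresponding Weierstrass cubic (\cite{silverman}, Section V.4).

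We shall use the following formulas, valid in any commutative ring of characteristic $3$:
\begin{equation}
\label{shift}
\begin{gathered}
(r+v)^3+A(r+v)^2+B(r+v)+C=v^3+Av^2+B_rv+C_r,\\
B_r=B-Ar,\qquad C_r=r^3+Ar^2+Br+C.
\end{gathered}
\end{equation}
Since $B_r^2=B^2+ABr+A^2r^2$, we have
\begin{equation}
\label{division}
AC_r-B_r^2=Ar^3+AC-B^2.
\end{equation}
The right side is the third division polynomial of $y^2=x^3+Ax^2+Bx+C$, evaluated at $r$. It involves $r$ only through $r^3$.

\section{Some prior results on unirationality}
\label{prior}
\subsection{Degree at least two}
Del Pezzo surfaces of degree at least $3$ with a rational point are unirational, by work of Segre, Manin \cite{manin} and Koll\'ar \cite{kollar}. In degree $2$, Salgado, Testa and V\'arilly-Alvarado \cite{stva} proved unirationality given a rational point that lies neither on the ramification curve nor on four exceptional curves. Together with Festi and van Luijk \cite{fvl} this covers all surfaces of degree $2$ over finite fields. Points on four exceptional curves were treated by Gao \cite{gao}, and points on the ramification curve are studied in \cite{ram}.

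\subsection{Degree one}
Koll\'ar and Mella \cite{km} proved that a surface of degree one with a conic bundle is unirational in characteristic different from $2$. Cheltsov, Loginov, Orlov and Prokhorov \cite{clop} constructed unirational surfaces of degree one and Picard rank one. Massarenti \cite{massarenti} applied their construction to del Pezzo threefolds of degree one.

\subsection{Osculating curves}
Extending a method of Ulas \cite{ulas}, Salgado and van Luijk \cite{svl} attached to a point $Q\in V$ the curve that parametrizes the sections $x=x(T_0,T_1)$, $y=y(T_0,T_1)$ of $\mathbb{P}(1,1,2,3)$ having contact of order $5$ with $V$ at $Q$. The sixth intersection point maps this curve to $V$. In general the curve has genus one, but its equation becomes linear in one variable when $Q$ has order $3$. They used it to prove Zariski density of rational points under various hypotheses, for example in the presence of a nodal anticanonical curve defined over $k$. Proposition \ref{point} below is a version of their construction. We carry out the computation in full and assume nothing from \cite{svl}.

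\section{Definitions and main result}
\label{result}
Let $V$ be a del Pezzo variety of degree one over $k$ with $a_2\neq0$. Let $\tau_1,\dots,\tau_{n-1}$ be indeterminates, and set
\begin{equation}
\label{hassefield}
F_V=k\Bigl(\tau_1,\dots,\tau_{n-1},\sqrt{a_2(1,\tau_1,\dots,\tau_{n-1})}\Bigr).
\end{equation}
This is the function field of the quadric $w^2=a_2$, or of one of its components if it is reducible over $k$. We say that $a_2$ represents a non-zero square if $a_2(e)\in k^{*2}$ for some $e\in k^n$.

\begin{theorem}
\label{main}
Let $V$ be a del Pezzo variety of degree one over a field $k$ of characteristic $3$, with non-zero Hasse form. Then there is a $k$-embedding
$$k(V)\hookrightarrow F_V^{1/3}(z),$$
where $z$ is an indeterminate. If $a_2$ represents a non-zero square, then $V$ is unirational over $k^{1/3}$. In particular it is then $k$-unirational if $k$ is perfect.
\end{theorem}

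\begin{corollary}
\label{finite}
Let $V$ be a del Pezzo surface of degree one over $\mathbb{F}_q$, $q=3^m$. Then $V$ is $\mathbb{F}_q$-unirational, except possibly when $a_2=cl^2$ with $l$ a linear form and $c$ zero or a non-square. In particular, $V$ is $\mathbb{F}_q$-unirational if $\operatorname{disc}a_2\neq0$.
\end{corollary}

\begin{corollary}
\label{fibration}
Let $k$ be algebraically closed of characteristic $3$.\\
(i) Let $W\to\mathbb{P}^1$ be a morphism from an integral threefold whose generic fibre is a del Pezzo surface of degree one with $\operatorname{disc}a_2\neq0$. Then $W$ is unirational.\\
(ii) Every del Pezzo variety of degree one over $k$ with $a_2\neq0$ is unirational.
\end{corollary}
In (i) the coefficients of (\ref{sextic}) may have arbitrarily large degree in the parameter of $\mathbb{P}^1$.

\subsection{Remark}
A Weierstrass cubic over $\mathbb{F}_q$ with Hasse invariant $h$ has $1-h^{(q-1)/2}$ points modulo $3$ (see the proof of Theorem V.4.1 in \cite{silverman}; the singular cases are immediate). So over $\mathbb{F}_q$ the hypothesis on a surface $V$ says exactly this: on at least one of its $q+1$ rational anticanonical curves, the number of points is divisible by $3$.

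\subsection{Remark}
The hypothesis is compatible with Picard rank one. Let $M$ be the affine space over $\mathbb{F}_3$ of all triples of binary forms $(a_2,a_4,a_6)$ with $a_2(1,0)=1$. In the total space of the family (\ref{sextic}) over $M$, the open set $T_0\neq0$ is an affine space, since one can solve the equation for a coefficient of $a_6$. Hence the Picard group of the generic surface is generated by the curve $T_0=0$. Its rank does not change over the perfect closure of $\mathbb{F}_3(M)$, and over that field the surface is unirational by Theorem \ref{main}.

\section{A rational curve through the generic point of order three}
\label{curve}
In this section and the next, $V$ is as in Theorem \ref{main}. We work in the chart $T_0=1$ with coordinates $t_1,\dots,t_{n-1},x,y$, and we put
$$\varphi=\frac{a_4^2-a_2a_6}{a_2}\in k(t_1,\dots,t_{n-1}).$$

\begin{lemma}
\label{derivative}
At least one of the partial derivatives of $\varphi$ is non-zero.
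\end{lemma}

After renumbering we may assume that $\partial\varphi/\partial t_1\neq0$. We write $t=t_1$, $\tau=\tau_1$ and $L=k(\tau_2,\dots,\tau_{n-1})$, so that $L=k$ for a surface. Substituting $t_i=\tau_i$ for $i\geq2$ turns (\ref{sextic}) into
\begin{equation}
\label{affine}
y^2=x^3+A(t)x^2+B(t)x+C(t),
\end{equation}
where $A,B,C\in L[t]$ have degrees at most $2,4,6$. We now regard $\varphi=(B^2-AC)/A$ as an element of $L(t)$. Then $A\neq0$ and $\varphi'\neq0$. Put
$$K=F_V^{1/3},\qquad \alpha=\sqrt{A(\tau)}\in K^*,\qquad x_0=\varphi(\tau)^{1/3}\in K,$$
and introduce the coordinates
\begin{equation}
\label{local}
t=\tau+u,\qquad x=x_0+v.
\end{equation}

\begin{lemma}
\label{normal}
In the coordinates (\ref{local}), equation (\ref{affine}) has the form
\begin{equation}
\label{normalform}
y^2=(\ell v+b)^2+v^3+u\,m_1v^2+u^2m_2v+u^3m_3,
\end{equation}
where $\ell,b,m_1,m_2,m_3\in K[u]$, $\deg\ell\leq1$, $\deg b\leq2$ and $\deg m_i\leq i$. Moreover
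$$\ell(0)=\alpha\neq0,\qquad \beta:=b(0)\neq0,\qquad \mu:=m_1(0)\neq0.$$
\end{lemma}

Let $\nu$ be the valuation of $K(z)$ at $z=\infty$. Thus $\nu$ is trivial on $K$ and $\nu(z)=-1$.

\begin{proposition}
\label{point}
Equation (\ref{normalform}) has a solution $u,v,y\in K(z)$ with $\nu(u)=3$ and $\nu(v)=2$.
\end{proposition}

\subsection{Remark}
The point $Q=(\tau,x_0,\beta)$ has order $3$ on the fibre $t=\tau$. Proposition \ref{point} gives a rational curve with a cuspidal branch at $Q$. The curve $x^3=\varphi(t)$ of all points of order $3$ is smooth at $Q$, so the two curves are different. This is why the rational curve sweeps out $V$ as $Q$ moves.

\subsection{Proof of Lemma \ref{derivative}}
We may assume that $k$ is algebraically closed. If all partial derivatives of $\varphi$ vanish, then $\varphi$ is a cube. Homogenizing, we get
$$a_4^2-a_2a_6=a_2r^3$$
for a homogeneous rational function $r$ of degree $2$, possibly zero. The cube of the denominator of $r$ divides the quadratic form $a_2$. So this denominator is constant, and $r$ is a quadratic form. We replace $x$ by $x+r$. By (\ref{shift}) and (\ref{division}), the new coefficients satisfy
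$$a_4^2=a_2a_6.$$

If $a_6=0$, then $a_4=0$ and $V$ is singular along $x=y=0$. If $a_6\neq0$, then $a_4\neq0$. In this case $a_6$ is not squarefree, for otherwise it would divide $a_4$, which has smaller degree. Let $h$ be an irreducible form with $h^2\mid a_6$. Then $h\mid a_4$, so every term of (\ref{sextic}) lies in the ideal $(x,y,h)^2$. Hence $V$ is singular along $x=y=h=0$, which is non-empty because $n\geq2$. Both cases contradict the smoothness of $V$. Q.E.D.

\subsection{Proof of Lemma \ref{normal}}
By (\ref{shift}), the right side of (\ref{affine}) becomes
$$v^3+\tilde A(u)v^2+\tilde B(u)v+\tilde C(u),$$
where $\tilde A(u)=A(\tau+u)$ and $\tilde B,\tilde C\in K[u]$ have degrees at most $4$ and $6$. Since $x_0^3=\varphi(\tau)$, formula (\ref{division}) gives
\begin{equation}
\label{key}
\tilde A\tilde C-\tilde B^2=A(\tau+u)\bigl(\varphi(\tau)-\varphi(\tau+u)\bigr)\equiv-\alpha^2\varphi'(\tau)\,u \pmod{u^2}.
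\end{equation}
Put $\beta=\tilde B(0)/(2\alpha)$. As $4=1$ in $K$, the constant term of (\ref{key}) shows that $\tilde C(0)=\beta^2$.

Suppose that $\beta=0$. Then $B(\tau)-A(\tau)x_0=\tilde B(0)=0$, so $\varphi(\tau)=(B(\tau)/A(\tau))^3$. Since $\tau$ is transcendental over $L$, we get $\varphi=(B/A)^3$, contrary to $\varphi'\neq0$. Hence $\beta\neq0$.

We can therefore choose $b$ of degree at most $2$, and then $\ell$ of degree at most $1$, such that
$$b(0)=\beta,\qquad b^2\equiv\tilde C\pmod{u^3},\qquad 2\ell b\equiv\tilde B\pmod{u^2}.$$
Then $\ell(0)=\alpha$, so $\ell^2\equiv\tilde A\pmod u$. Define $m_1,m_2,m_3$ by
$$\tilde A=\ell^2+u\,m_1,\qquad \tilde B=2\ell b+u^2m_2,\qquad \tilde C=b^2+u^3m_3.$$
This gives (\ref{normalform}), with $\deg m_i\leq i$. Finally,
$$\tilde A\tilde C-\tilde B^2\equiv(\ell^2+u\,m_1)b^2-4\ell^2b^2\equiv\mu\beta^2u\pmod{u^2}.$$
Comparing with (\ref{key}), we obtain $\mu\beta^2=-\alpha^2\varphi'(\tau)\neq0$. Q.E.D.

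\subsection{Proof of Proposition \ref{point}}
\subsubsection{Additional notation}
We write
$$\ell=\alpha+\ell_1u,\qquad b=\beta+b_1u+b_2u^2,\qquad m_i=\sum_{j=0}^im_{ij}u^j,$$
so that $m_{10}=\mu$. For non-zero $f,g\in K(z)$ we write $f\sim g$ if $\nu(f-g)>\nu(g)$, that is, if $f$ and $g$ have the same leading term at $z=\infty$.

\subsubsection{Reduction to a plane cubic}
In (\ref{normalform}) we substitute
\begin{equation}
\label{subst}
v=u\xi,\qquad y=\ell v+b+\lambda u^3.
\end{equation}
Since $-2=1$, the right side minus the left side becomes $u^3\Phi(u,\xi)$, where
$$\Phi(u,\xi)=\xi^3+m_1\xi^2+m_2\xi+m_3+\lambda(u\ell\xi+b)-\lambda^2u^3.$$
For fixed $\lambda$, the curve $\Phi=0$ is a cubic in the $(u,\xi)$-plane. On the line $\xi=z+su$ we have
$$\Phi(u,z+su)=c_0+c_1u+c_2u^2+c_3u^3.$$
Using $\xi^3=z^3+s^3u^3$ and $\xi^2=z^2-zsu+s^2u^2$, we find
\begin{align*}
c_0&=z^3+\mu z^2+m_{20}z+m_{30}+\lambda\beta,\\
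c_1&=(m_{20}-\mu z)s+m_{11}z^2+m_{21}z+m_{31}+\lambda(\alpha z+b_1),\\
c_2&=\mu s^2+(m_{21}-m_{11}z)s+m_{22}z+m_{32}+\lambda(\alpha s+\ell_1z+b_2),\\
c_3&=s^3+m_{11}s^2+m_{22}s+m_{33}+\lambda\ell_1s-\lambda^2.
\end{align*}

\subsubsection{The tangent line}
We choose $\lambda$ so that the cubic passes through $(0,z)$, and $s$ so that the line is tangent to it there:
$$\lambda=-\frac{z^3+\mu z^2+m_{20}z+m_{30}}{\beta},\qquad
s=\frac{\lambda(\alpha z+b_1)+m_{11}z^2+m_{21}z+m_{31}}{\mu z-m_{20}}.$$
These are well-defined elements of $K(z)$ because $\beta\neq0$ and $\mu\neq0$, and they give $c_0=c_1=0$. We have $\nu(\lambda)=-3$. Since $\alpha\neq0$, the numerator of $s$ is $\sim\alpha\lambda z$. Therefore
\begin{equation}
\label{leading}
\mu s\sim\alpha\lambda,\qquad \nu(s)=-3.
\end{equation}

\subsubsection{The third intersection point}
In $c_2$ the terms $\mu s^2$ and $\alpha\lambda s$ have valuation $-6$, and every other term has valuation at least $-4$. By (\ref{leading}) the two leading terms do not cancel:
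$$c_2\sim2\mu s^2=-\mu s^2.$$
In $c_3$ the term $s^3$ has valuation $-9$, and every other term has valuation at least $-6$. So $c_3\sim s^3$. Put
$$u=-\frac{c_2}{c_3}\sim\frac{\mu}{s},\qquad \xi=z+su.$$
Then $\Phi(u,\xi)=0$, so (\ref{subst}) gives a solution of (\ref{normalform}) in $K(z)$. We have $\nu(u)=3$ and $\nu(su)=0$. Hence $\nu(\xi)=-1$ and $\nu(v)=\nu(u\xi)=2$. Q.E.D.

\section{Proof of unirationality}
\label{dominance}
Let $u,v,y\in K(z)$ be the solution of Proposition \ref{point}, and put
$$t^*=\tau+u,\qquad x^*=x_0+v.$$

\begin{proposition}
\label{independent}
The elements $t^*$ and $x^*$ of $K(z)$ are algebraically independent over $L$.
\end{proposition}
\noindent\textbf{Proof}\\
Suppose that $P(t^*,x^*)=0$ for an irreducible polynomial $P\in L[t,x]$. Since $\nu(u)>0$ and $\nu(v)>0$, passing to the residue field of $\nu$ gives $P(\tau,x_0)=0$.

Consider the homomorphism $L[t,x]\to K$ given by $t\mapsto\tau$, $x\mapsto x_0$. Its kernel is a prime ideal containing $P$. It is not maximal, because $\tau$ is transcendental over $L$. Hence it is generated by $P$. The kernel also contains $Ax^3+AC-B^2$, so this polynomial vanishes at $(t^*,x^*)$. As $A(t^*)$ is a unit for $\nu$, we get $(x^*)^3=\varphi(t^*)$. Subtracting $x_0^3=\varphi(\tau)$ gives
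$$v^3=\varphi(\tau+u)-\varphi(\tau).$$
The left side has valuation $6$. The right side is $\sim\varphi'(\tau)u$, since $\varphi'(\tau)\neq0$, so it has valuation $3$. This is a contradiction. Q.E.D.

\subsection{Proof of Theorem \ref{main}}
The tuple $(t^*,\tau_2,\dots,\tau_{n-1},x^*,y)$ is a $K(z)$-point of $V$. By Proposition \ref{independent}, its first $n$ coordinates are algebraically independent over $k$. As $V$ is integral of dimension $n$, this point lies over the generic point of $V$. So it defines a $k$-embedding
$$k(V)\hookrightarrow K(z)=F_V^{1/3}(z).$$

Now assume that $a_2$ represents a non-zero square. We claim that $F_V$ is purely transcendental over $k$. This is clear if $a_2$ is the square of a linear form over $k$. Otherwise the quadric $w^2=a_2$ is irreducible over $k$ and has a $k$-point with $w\neq0$. That point is smooth, and projection from it is birational.

Thus $F_V=k(\sigma_1,\dots,\sigma_{n-1})$ with the $\sigma_i$ algebraically independent, and
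$$K(z)=k^{1/3}\bigl(\sigma_1^{1/3},\dots,\sigma_{n-1}^{1/3},z\bigr)$$
is purely transcendental over $k^{1/3}$. The first $n$ coordinates of our point remain algebraically independent over the algebraic extension $k^{1/3}$ of $k$. Hence the point defines a dominant rational map $\mathbb{A}^n\dashrightarrow V$ over $k^{1/3}$. Q.E.D.

\subsection{Proof of Corollary \ref{finite}}
A binary quadratic form of rank $2$ over $\mathbb{F}_q$ represents every non-zero element, in particular $1$. A form $cl^2$ of rank $1$ represents a non-zero square if $c$ is a square. In both cases Theorem \ref{main} applies, since $\mathbb{F}_q$ is perfect. Q.E.D.

\subsection{Proof of Corollary \ref{fibration}}
(i) Let $V$ be the generic fibre, a surface over $k(r)$, where $r$ is a coordinate on $\mathbb{P}^1$. The conic $w^2=a_2$ is smooth. By Tsen's theorem it is isomorphic to $\mathbb{P}^1$ over $k(r)$, so it has a rational point with $w\neq0$. By Theorem \ref{main}, the field $k(W)=k(r)(V)$ embeds into a purely transcendental extension of $k(r)^{1/3}=k(r^{1/3})$. Such an extension is purely transcendental over $k$.

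(ii) Over an algebraically closed field, a non-zero quadratic form represents a non-zero square, so Theorem \ref{main} applies. Q.E.D.

\section{Conjecture on the remaining surfaces}
\label{open}
Let $k$ be perfect of characteristic $3$. Theorem \ref{main} leaves open the $k$-unirationality of a surface of degree one in exactly three cases.
\begin{enumerate}
\item The conic $w^2=a_2$ is smooth and has no $k$-point. This does not occur over finite fields.
\item The conic is a pair of conjugate lines.
\item The Hasse form vanishes, so that all smooth anticanonical curves are supersingular.
\end{enumerate}
In the first two cases Theorem \ref{main} shows that $V$ is unirational over the quadratic extension $k(\sqrt{a_2(e)})$, for any $e\in k^2$ with $a_2(e)\neq0$. In the third case the smooth anticanonical curves have no points of order $3$, and our construction does not start.
\begin{conj}
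Every del Pezzo surface of degree one over a finite field of characteristic $3$ is unirational over that field.
\end{conj}
By Corollary \ref{finite}, it remains to prove this on the hypersurface $\operatorname{disc}a_2=0$. We also point out that our parametrizations use cube roots. We make no claim about separable unirationality, or about unirationality over an imperfect ground field itself.

\end{document}
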